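\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{defi}{\textbf{Definition}}[section]
\newtheorem{theo}[defi]{\textbf{Theorem}}
\newtheorem{lemma}[defi]{\textbf{Lemma}}
\newtheorem{prop}[defi]{\textbf{Proposition}}
\def\proof{\noindent\textit{Proof. }}
\def\qed{$\square$\smallskip}

\title{A short proof of the finite presentation of boundaries\\ of relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\footnotesize \textbf{Abstract:} Dahmani and Yaman proved that a relatively
hyperbolic group acts on its boundary as a finitely presented dynamical
system, provided its parabolic subgroups have the property of special symbol.
We give a short proof, in which the symbols are approximate boundary points.
It rests on a local-to-global principle, valid in any proper geodesic
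hyperbolic space, that follows directly from Gromov's inequality.
\normalsize
\end{center}

An action of a group on a compact space is called \emph{finitely presented}
when it is expansive and is a quotient of a subshift of finite type. The basic
geometric example is the action of a hyperbolic group on its boundary. It goes
back to M.~Gromov \cite{Gro}, and was worked out by M.~Coornaert and
A.~Papadopoulos \cite{CP}, who code a boundary point by the local differences
of a horofunction.

F.~Dahmani and A.~Yaman \cite{DY} extended this result to relatively
hyperbolic groups, acting on the boundary defined by B.~Bowditch \cite{Brel}.
They ask that each parabolic subgroup have \emph{the property of special
symbol}: it should carry a subshift of finite type in which some letter does
occur, but never twice in one configuration. They verify this for
poly-hyperbolic groups, and in particular for virtually polycyclic groups.
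Finitely generated groups without the property were found later by N.~Aubrun,
S.~Barbieri and M.~Sablik \cite{ABS}. Our purpose is to give a simpler proof
of the main theorem of \cite{DY}.

\begin{theo}[Dahmani--Yaman]\label{theo;main}
Suppose that $\Gamma$ is hyperbolic relative to a family $\mathcal{G}$ of
subgroups, all of which have the property of special symbol. Then $\Gamma$
acts on its Bowditch boundary $\partial\Gamma$ as a finitely presented
dynamical system.
\end{theo}

The original proof takes place in a graph that is not locally finite. It
develops a calculus of angles and cones in order to get a finite alphabet of
local Busemann and radial cocycles. It then integrates these cocycles over a
relative Rips complex, whose simple connectivity is a theorem in itself, and
finally shows that their gradient lines are all asymptotic.

We need none of these tools. We work in a proper hyperbolic space $X$ with
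boundary $\partial\Gamma$, and write at each $g\in\Gamma$ a finite
approximation of a boundary point, as it is seen from $g$. One local rule asks
that nearby elements nearly agree. The special symbol makes it possible to
choose, for each horoball, a single boundary point that nearly agrees with all
the elements around that horoball. Thus every point of $X$ receives a
direction, and these directions are locally almost constant. Two short
computations with Gromov products then show that they all aim at one point of
$\partial X$ (Proposition~\ref{prop;global}). Besides textbook facts on
hyperbolic spaces, we quote only Bowditch's description of relative
hyperbolicity by horoballs (Theorem~\ref{theo;cusps}). No result of \cite{DY}
or \cite{CP} is used, and the case of hyperbolic groups is reproved along the
way.

Several ideas come from earlier work. Using the special symbol to confine the
exits from a parabolic coset is the idea of Dahmani and Yaman, and our rules
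(R2) and (R3) are versions of theirs. Coding by pseudo-orbits with values in a
finite set is classical, see R.~Bowen \cite{Bow}. M.~Doucha \cite{Dou} proved
that pseudo-orbits in the boundary of a hyperbolic group are shadowed by
orbits, and Proposition~\ref{prop;global} is a form of his theorem in which no
group acts. Like him, we follow a broken ray. However, Lemmas~\ref{lem;behind}
and~\ref{lem;forward} replace his study of the stability and divergence of
quasi-geodesics. A different coding of Bowditch boundaries, by paths in an
automaton rather than by configurations on the group, is used by K.~Mann,
J.~Manning and T.~Weisman \cite{MMW} to prove topological stability.

Section~1 fixes the vocabulary of symbolic dynamics. Section~2 collects the
standard geometric facts that we need. Theorem~\ref{theo;main} is proved in
Section~3.

\section{Definitions from symbolic dynamics}

The terminology is that of \cite{Gro}, \cite{CP} and \cite{DY}. For a finite
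set $\mathcal{A}$, we give $\mathcal{A}^\Gamma$ the product topology and the
action $(\gamma\psi)(g)=\psi(\gamma^{-1}g)$.

\begin{defi}[Subshifts of finite type]
Given a finite set $W\subset\Gamma$ and a set $M\subset\mathcal{A}^W$ of
allowed patterns, consider the $\psi\in\mathcal{A}^\Gamma$ such that, for all
$g\in\Gamma$, the pattern $W\ni f\mapsto\psi(gf)$ is allowed. They form a
\emph{subshift of finite type}, with window $W$.
\end{defi}

\begin{defi}[Finitely presented systems]
An action of $\Gamma$ on a compact space $K$ is \emph{of finite type} if some
subshift of finite type maps continuously and equivariantly onto $K$. It is
\emph{expansive} if the diagonal of $K\times K$ has a neighbourhood $U$ for
which $\bigcap_{g\in\Gamma}gU$ is the diagonal. It is \emph{finitely
presented} if it has both properties.
\end{defi}

\begin{defi}[Special symbol]
An infinite group $G$ has \emph{the property of special symbol} if there are a
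subshift of finite type $\Phi\subset\mathcal{A}^G$, a letter
$\$\in\mathcal{A}$, and a continuous equivariant map $\pi$ from $\Phi$ onto
the one-point compactification $G\cup\{\infty\}$, such that
$\pi^{-1}(g)=\{\sigma\in\Phi \mid \sigma(g)=\$\}$ for all $g\in G$.
\end{defi}

Parabolic subgroups are infinite, so this is the only case that concerns us.
We will use two immediate consequences: no element of $\Phi$ takes the value
$\$$ twice, and some $\sigma\in\Phi$ has $\sigma(1)=\$$.

\section{About hyperbolic spaces and relatively hyperbolic groups}

\subsection{Gromov products}

Let $(X,d)$ be a proper geodesic hyperbolic space, and let
$\overline X=X\cup\partial X$. For $a,b,u\in X$ we put
\[(a\cdot b)_u=\tfrac12\big(d(u,a)+d(u,b)-d(a,b)\big)\geq 0 .\]
For $a,b\in\overline X$, we define $(a\cdot b)_u$ as the infimum of
$\liminf_n(a_n\cdot b_n)_u$ over all sequences $a_n\to a$, $b_n\to b$ of
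points of $X$. We fix $\delta>0$ such that Gromov's inequality, (P1) below,
holds in $X$.

Recall that $\overline X$ and $\partial X$ are compact and metrisable, and
that two distinct points of $\overline X$ are joined by a geodesic. For
$a\in\partial X$ we have $(a\cdot a)_u=\infty$, and a sequence $(a_n)$ in
$\overline X$ tends to $a$ if and only if $(a_n\cdot a)_u\to\infty$. (See
\cite[III.H.3]{BH}, where the extended product differs from ours by at most
$2\delta$.)

\begin{lemma}[Standard inequalities]
Let $a,b,c\in\overline X$ and $u,v,w\in X$.
\begin{enumerate}
\item[\rm(P1)] $(a\cdot c)_u\geq\min\{(a\cdot b)_u,(b\cdot c)_u\}-\delta$.
\item[\rm(P2)] $(a\cdot b)_u\leq(a\cdot b)_v+d(u,v)$ and
$(u\cdot a)_w\leq(v\cdot a)_w+d(u,v)$.
\item[\rm(P3)] $(u\cdot a)_v+(v\cdot a)_u\geq d(u,v)-\delta$.
\item[\rm(P4)] If $v$ is on a geodesic $[u,w]$, then
$(u\cdot a)_v+(v\cdot a)_w\leq(u\cdot a)_w$.
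\item[\rm(P5)] If $u$ is on a geodesic from $a$ to $b$, then $(a\cdot b)_u=0$.
\end{enumerate}
\end{lemma}

\proof For points of $X$, (P2) is the triangle inequality, while (P3) without
the term $\delta$, (P4) and (P5) are identities. Taking lower limits extends
all the statements to $\overline X$, except (P3). For (P3), let
$a_n\to a\in\partial X$ with $a_n\in X$. As $(a_n\cdot a)_v\to\infty$, (P1)
gives $(u\cdot a_n)_v\leq(u\cdot a)_v+\delta$ for large $n$, that is,
$(v\cdot a_n)_u\geq d(u,v)-(u\cdot a)_v-\delta$. \qed

By (P1), for any $u\in X$ and any real $t$, each point of $\partial X$ has a
neighbourhood in which all pairs $a,b$ satisfy $(a\cdot b)_u>t$.

\subsection{Horoballs and the boundary}

\begin{defi}[Relatively hyperbolic groups, \cite{Brel}]
Let $\Gamma$ act on a connected hyperbolic graph in which each edge lies on
only finitely many circuits of any given length. Assume that edges have finite
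stabilisers and fall into finitely many orbits. Let $\mathcal{G}$ be the
family of stabilisers of the vertices of infinite valence, and assume that its
members are finitely generated. Then $\Gamma$ is \emph{hyperbolic relative to}
$\mathcal{G}$.
\end{defi}

The compact space $\partial\Gamma$ consists of the Gromov boundary of the
graph and its vertices of infinite valence. We will only use the equivalent
description by a geometrically finite action.

\begin{theo}[Bowditch]\label{theo;cusps}
Let $\Gamma$ be hyperbolic relative to $\mathcal{G}$. Then $\Gamma$ acts
properly discontinuously, by isometries, on a proper geodesic hyperbolic space
$X$ such that $\partial X$ is equivariantly homeomorphic to $\partial\Gamma$.
Moreover there are a set $P\subset\partial X$, which is a finite union of
orbits, and subsets $H_p\subset X$ for $p\in P$, called \emph{horoballs}, with
the following properties.
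\begin{enumerate}
\item[\rm(B1)] The elements of $\mathcal{G}$ are the stabilisers of the points
of $P$. The stabiliser of $p\in P$ acts properly discontinuously on
$\partial X\setminus\{p\}$.
\item[\rm(B2)] One has $gH_p=H_{gp}$, and the closure of $H_p$ in
$\overline X$ meets $\partial X$ only at $p$. Distinct horoballs are at
distance at least $1$ from each other.
\item[\rm(B3)] The \emph{thick part} $X\setminus\bigcup_pH_p$ lies in a
bounded neighbourhood of an orbit.
\end{enumerate}
\end{theo}

In \cite{Brel}, the equivalence of the definitions is Theorem~7.10, the
boundaries are identified in Section~9, and parabolic points and horoballs are
treated in Section~6, in particular Proposition~6.13. See also
\cite[Sections 3 and 5]{Hru}. (If one starts from open horoballs that are
merely disjoint, one separates them by deleting from each the points within
distance $1$ of its complement.)

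We identify $\partial\Gamma$ with $\partial X$. We fix $o\in X$, and $D\geq0$
such that every point of the thick part is within distance $D$ of a point of
$\Gamma o$. By (B2), \emph{a geodesic that is not contained in a single
horoball meets the thick part}.

\begin{lemma}[Separation]\label{lem;sep}
If $a,b\in\partial X$ satisfy $(a\cdot b)_{go}>D$ for all $g\in\Gamma$, then
$a=b$.
\end{lemma}

\proof If $a\neq b$, a geodesic from $a$ to $b$ lies in no horoball, by (B2).
It therefore passes within distance $D$ of some $go$, and
$(a\cdot b)_{go}\leq D$ by (P5) and (P2). \qed

\section{Finite presentation of the boundary}

We now prove Theorem~\ref{theo;main}. We may assume that $\partial X$ is not
empty. Let $p_1,\dots,p_m$ represent the orbits in $P$ (possibly $m=0$), and
let $G_i$ be the stabiliser of $p_i$. By hypothesis, we have subshifts of
finite type $\Phi_i\subset\mathcal{A}_i^{G_i}$, each with a special symbol,
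which we always write $\$$.

\subsection{Direction fields}

The group plays no role in this subsection. Let $L\geq10\delta$.

\begin{defi}[Fields]
An \emph{$L$-field} is a map $u\mapsto x_u$ from $X$ to $\partial X$, not
necessarily continuous, such that
\[(x_u\cdot x_v)_u\geq L\quad\mbox{whenever } d(u,v)\leq L .\]
Given such a field, we say that $u\in X$ is \emph{behind} $w\in X$ if
$(u\cdot x_w)_w\leq2\delta$.
\end{defi}

\begin{prop}[Local to global]\label{prop;global}
For every $L$-field, there is a point $\xi\in\partial X$ such that
$(x_u\cdot\xi)_u\geq L-7\delta$ for all $u\in X$.
\end{prop}

The proof has two steps. The direction $x_w$ suits every point behind $w$.
And by following the field, one eventually leaves every point behind.

\begin{lemma}\label{lem;behind}
If $u$ is behind $w$, then $(x_u\cdot x_w)_u\geq L-6\delta$.
\end{lemma}

\proof We use induction on $\lceil d(u,w)/L\rceil$. If $d(u,w)\leq L$, the
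definition of a field applies. Otherwise, take $v\in[u,w]$ with $d(u,v)=L$. By
(P4), $v$ is behind $w$ and $(u\cdot x_w)_v\leq2\delta$. By induction
$(x_v\cdot x_w)_v\geq L-6\delta>3\delta$, so (P1) forces
$(u\cdot x_v)_v\leq3\delta$. The definition of a field and (P3) now give
\[(x_u\cdot x_v)_u\geq L,\qquad (x_v\cdot v)_u\geq L-4\delta,\qquad
(v\cdot x_w)_u\geq L-3\delta .\]
We conclude by applying (P1) twice. \qed

\begin{lemma}\label{lem;forward}
Let $w'$ be the point at distance $L$ from $w$ on a geodesic ray $[w,x_w)$. If
$u$ is within distance $\delta$ of a point behind $w$, then $u$ is behind $w'$.
\end{lemma}

\proof By (P2), $(u\cdot x_w)_w\leq3\delta$. By (P5), $(w\cdot x_w)_{w'}=0$,
so $(w'\cdot x_w)_w\geq L-\delta>4\delta$ by (P3). Hence (P1) forces
$(u\cdot w')_w\leq4\delta$, and (P3) gives $(w\cdot u)_{w'}\geq L-5\delta$.
Applying (P1) twice, we get
\[0=(w\cdot x_w)_{w'}\geq
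\min\big\{(w\cdot u)_{w'},\ (u\cdot x_{w'})_{w'},\ (x_{w'}\cdot x_w)_{w'}\big\}
-2\delta .\]
The first term in the minimum is at least $L-5\delta$ and the third is at
least $L$. Both exceed $2\delta$, so the second is at most $2\delta$. \qed

\noindent\textit{Proof of Prop.~\ref{prop;global}.} Choose $w_0\in X$ and put
$w_{n+1}=w_n'$, as in Lemma~\ref{lem;forward}. The point $w_0$ is behind
itself. Hence, by that lemma and induction, every point within distance
$n\delta$ of $w_0$ is behind $w_n$. Let $\xi\in\partial X$ be the limit of a
subsequence of $(x_{w_n})$. Given $u\in X$, choose $n$ such that $u$ is behind
$w_n$ and $(x_{w_n}\cdot\xi)_u\geq L$. Then Lemma~\ref{lem;behind} and (P1)
give $(x_u\cdot\xi)_u\geq L-7\delta$. \qed

\subsection{The subshift}

From now on $L=D+11\delta$. We make three choices, in this order.

\begin{itemize}
\item By (B2) and properness, only finitely many horoballs meet the closed
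ball of centre $o$ and radius $D+L$. Choose $R\geq 2D+L$ such that each of
them is of the form $H_{fp_i}$, with $f\in\Gamma$ and $d(o,fo)\leq R$.

\item For $i=1,\dots,m$, put
\[C_i=\{a\in\partial X \mid (a\cdot p_i)_o<4R\},\qquad
F_i=\{f\in G_i \mid fC_i\cap C_i\neq\emptyset\}.\]
The set $C_i$ misses a neighbourhood of $p_i$, so $F_i$ is finite by (B1).
Choose $S\geq R$ such that $d(o,fo)\leq S/2$ for all $f\in\bigcup_iF_i$.

\item Choose a finite set $Z\subset\partial X$ and a rounding map
$\rho:\partial X\to Z$ such that, for all $a\in\partial X$ and all $i$,
\begin{equation}\label{eq;round}
(a\cdot\rho(a))_o\geq 4R+S+\delta
\qquad\mbox{and}\qquad \big(\rho(a)\in C_i\iff a\in C_i\big).
\end{equation}
To do so, cover the compact space $\partial X$ by finitely many sets within
which all products at $o$ are at least $4R+S+\delta$. These sets and the $C_i$
generate a finite partition of $\partial X$, and we let $\rho$ send each piece
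to one of its points.
\end{itemize}

Our alphabet is
$\mathcal{A}=Z\times\mathcal{A}_1\times\dots\times\mathcal{A}_m$. For
$\psi=(\psi_0,\psi_1,\dots,\psi_m)\in\mathcal{A}^\Gamma$ and $g\in\Gamma$, we
write
\[y_g=g\,\psi_0(g)\in\partial X\]
for the boundary point proposed at $g$. We call $g$ an \emph{$i$-exit} if
$\psi_0(g)\in C_i$, or equivalently if $(y_g\cdot gp_i)_{go}<4R$.

\begin{defi}[The subshift $\Phi$]
Let $\Phi$ be the set of $\psi\in\mathcal{A}^\Gamma$ that obey the following
rules, for all $g\in\Gamma$ and $i=1,\dots,m$.
\begin{enumerate}
\item[\rm(R1)] If $d(go,ho)\leq S$, then $(y_g\cdot y_h)_{go}\geq4R$.
\item[\rm(R2)] The map $G_i\ni f\mapsto\psi_i(gf)$ belongs to $\Phi_i$.
\item[\rm(R3)] If $g$ is an $i$-exit, then $\psi_i$ takes the value $\$$
somewhere in $gF_i$.
\end{enumerate}
\end{defi}

This is a subshift of finite type. Indeed, (R1) says that
$(\psi_0(g)\cdot f\psi_0(gf))_o\geq4R$ for the finitely many $f$ with
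$d(o,fo)\leq S$. Imposing (R2) for all $g$ amounts to checking an allowed
pattern on each $\Gamma$-translate of the window of $\Phi_i$. Finally, (R3) is
read in the window $\{1\}\cup F_i$.

\subsection{The presentation map}

We fix $\psi\in\Phi$ and build an $L$-field from the points $y_g$. It will be
constant on each horoball, with a value provided by the special symbol.

\begin{lemma}[One direction for each horoball]\label{lem;cusp}
For each $p\in\Gamma p_i$, there is $y_p\in\partial X$ such that
$(y_p\cdot y_h)_{ho}\geq4R-\delta$ for all $h\in\Gamma$ with $hp_i=p$.
\end{lemma}

\proof These elements $h$ form a left coset of $G_i$. If it contains no
$i$-exit, take $y_p=p$. Otherwise, choose an $i$-exit $k$ in it and take
$y_p=y_k$. Let $h$ be in the coset.

If neither $h^{-1}y_h$ nor $h^{-1}y_k$ is in $C_i$, then $(y_h\cdot p)_{ho}$
and $(y_k\cdot p)_{ho}$ are at least $4R$, and (P1) gives the result.

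If $h^{-1}y_h\in C_i$, then $h$ is an $i$-exit too. By (R2), $\psi_i$ takes
the value $\$$ at most once on the coset, so $hF_i$ meets $kF_i$ by (R3). If
$h^{-1}y_k\in C_i$, then $h^{-1}k\in G_i$ sends the point $\psi_0(k)$ of $C_i$
into $C_i$, so $h^{-1}k\in F_i$. In both cases $d(ho,ko)\leq S$, and (R1)
gives the result. \qed

\begin{prop}[Decoding]\label{prop;decode}
There is a point $\xi\in\partial X$ such that $(\xi\cdot y_g)_{go}\geq
D+3\delta$ for all $g\in\Gamma$. Moreover, if $\eta\in\partial X$ satisfies
\begin{equation}\label{eq;char}
(\eta\cdot y_g)_{go}\geq D+2\delta\quad\mbox{for all } g\in\Gamma,
\end{equation}
then $\eta=\xi$.
\end{prop}

\proof For $u\in H_p$, put $x_u=y_p$. For $u$ in the thick part, choose $h$
with $d(u,ho)\leq D$ and put $x_u=y_h$. We claim that
\begin{equation}\label{eq;near}
(x_u\cdot y_g)_{go}\geq3R-2\delta\quad\mbox{whenever } d(u,go)\leq D+L .
\end{equation}
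Indeed, there is $h\in\Gamma$ with $d(go,ho)\leq R$ and
$(x_u\cdot y_h)_{ho}\geq4R-\delta$. For $u$ in the thick part, take the
element $h$ chosen above. For $u\in H_p$, the choice of $R$ gives
$g^{-1}p=fp_i$ with $d(o,fo)\leq R$, and Lemma~\ref{lem;cusp} applies to
$h=gf$. Now $(x_u\cdot y_h)_{go}\geq3R-\delta$ by (P2), and
$(y_h\cdot y_g)_{go}\geq4R$ by (R1). The claim follows by (P1).

Next we check that $u\mapsto x_u$ is an $L$-field. Let $d(u,v)\leq L$. If $u$
and $v$ are in the same horoball, then $x_u=x_v$. If not, $[u,v]$ meets the
thick part, so $u$ and $v$ are within distance $D+L\leq R$ of a common point
$go$. By (\ref{eq;near}), (P1) and (P2), we get
$(x_u\cdot x_v)_u\geq2R-3\delta\geq L$.

Let $\xi$ be given by Proposition~\ref{prop;global}. For all $g$ we have
$(\xi\cdot x_{go})_{go}\geq L-7\delta$, and $(x_{go}\cdot y_g)_{go}\geq L$ by
(\ref{eq;near}). Hence $(\xi\cdot y_g)_{go}\geq L-8\delta=D+3\delta$.

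Finally, if $\eta$ satisfies (\ref{eq;char}), then
$(\xi\cdot\eta)_{go}\geq D+\delta$ for all $g$, and $\eta=\xi$ by
Lemma~\ref{lem;sep}. \qed

We define $\Pi:\Phi\to\partial\Gamma$ by $\Pi(\psi)=\xi$. Thus $\Pi(\psi)$ is
the unique solution $\eta$ of (\ref{eq;char}).

\subsection{End of the proof}

\begin{lemma}\label{lem;map}
The map $\Pi$ is equivariant, continuous and onto.
\end{lemma}

\proof The point proposed by $\gamma\psi$ at $\gamma g$ is $\gamma y_g$. So
$\gamma\Pi(\psi)$ solves (\ref{eq;char}) for $\gamma\psi$, which proves
equivariance.

Let $\psi^n\to\psi$ in $\Phi$. By compactness, continuity follows if we show
that the limit $\eta$ of any convergent subsequence of $\xi_n=\Pi(\psi^n)$ is
$\Pi(\psi)$. Fix $g$. For large $n$ in the subsequence, $\psi^n$ and $\psi$
propose the same point $y_g$ at $g$, so $(\xi_n\cdot y_g)_{go}\geq D+3\delta$,
and we also have $(\eta\cdot\xi_n)_{go}\geq D+3\delta$. By (P1), $\eta$ solves
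(\ref{eq;char}) for $\psi$, as required.

For surjectivity, let $\xi\in\partial X$ and put $\psi_0(g)=\rho(g^{-1}\xi)$.
By (\ref{eq;round}),
\[(\xi\cdot y_g)_{go}\geq4R+S+\delta\quad\mbox{for all } g\in\Gamma .\]
Thus $\xi$ solves (\ref{eq;char}), and (R1) holds by (P2) and (P1). For
$i\geq1$, take $\sigma_i\in\Phi_i$ with $\sigma_i(1)=\$$. In each left coset
of $G_i$, choose an element $k$, which we take to be an $i$-exit if the coset
contains one. Put $\psi_i(kf)=\sigma_i(f)$ for $f\in G_i$. Then (R2) holds,
because $\Phi_i$ is $G_i$-invariant. If $g\in kG_i$ is an $i$-exit, then so is
$k$, and by (\ref{eq;round}) both $k^{-1}\xi$ and $g^{-1}\xi$ are in $C_i$.
Since $g^{-1}k$ sends the first to the second, it is in $F_i$. So $k\in gF_i$
and $\psi_i(k)=\$$, which is (R3). Hence $\psi\in\Phi$ and $\Pi(\psi)=\xi$.
\qed

\begin{prop}[Expansivity]\label{prop;exp}
The group $\Gamma$ acts expansively on $\partial\Gamma$.
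\end{prop}

\proof The set $U=\{(a,b) \mid (a\cdot b)_o>D\}$ is a neighbourhood of the
diagonal in $\partial X\times\partial X$, and
$gU=\{(a,b) \mid (a\cdot b)_{go}>D\}$. By Lemma~\ref{lem;sep}, the
intersection of these sets is the diagonal. \qed

Lemma~\ref{lem;map} and Proposition~\ref{prop;exp} together prove
Theorem~\ref{theo;main}.

\end{document}
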